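# Lower bounds for moments of $L$-functions: the symplectic example in very short intervals

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The conjectures of Keating and Snaith [10] predict the moments of central values in a family of $L$-functions. In the classical families only the first few moments can be evaluated, but lower bounds of the predicted order are available for all of them. Rudnick and Soundararajan [14] proved such bounds for the even moments of Hecke $L$-functions of large weight and of quadratic Dirichlet $L$-functions. Radziwiłł and Soundararajan [12] showed how to reach large real exponents, and Heap and Soundararajan [7] the remaining positive ones; for quadratic characters see Gao [5]. These results concern the family as a whole. We show here that, for quadratic characters, the lower bound already holds in almost every block of consecutive discriminants whose length is a suitable power of the logarithm.

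Let $\sum^\flat$ denote a sum over odd square-free $d>0$, and write $L_d=L(\frac12,\chi_{8d})$. The Keating–Snaith conjecture asserts that the $k$-th moment of $L_d$ over $d\le X$ is asymptotic to a constant times $X(\log X)^{k(k+1)/2}$. This is known for $k=1,2$ by Jutila [9], for $k=3$ by Soundararajan [16], and for $k=4$ by Shen and Stucky [15]. Theorem 2 of [14] and its extensions give, for every $k>0$,
$$
{\sum_{d\le X}}^{\!\flat}\,|L_d|^k\gg_k X(\log X)^{k(k+1)/2}. \tag{1.1}
$$
Throughout, $X$ is large, $\mathcal L=\log\log X$, and $x$ and $H$ are integers. Put
$$
M_k(x,H)={\sum_{x<d\le x+H}}^{\!\!\!\flat}\ |L_d|^k .
$$

**Theorem 1.** *For every real $k>1$ there is $c=c(k)>0$ with the following property. If $(\log X)^{k^2/2}\le H\le X$, then*
$$
M_k(x,H)\ge cH(\log X)^{k(k+1)/2}
$$
*for all but $O_k(Xe^{-c\sqrt{\mathcal L}})$ values of $x\in[X,2X]$.*

Summing over $x$ recovers (1.1). Our second theorem covers all $k>0$, and describes what happens in shorter intervals. Define
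$$
\rho(V)=\frac{e^{-V^2/2\mathcal L}}{\sqrt{2\pi\mathcal L}},\qquad T(V)=e^V\sqrt{\log X},
$$
and let $V_H>0$ satisfy $H\rho(V_H)=1$. Put
$$
G_k(H)=\int_{-\infty}^{V_H}T(V)^k\rho(V)\,dV=(\log X)^{k(k+1)/2}\int_{-\infty}^{V_H}\rho(V-k\mathcal L)\,dV .
$$
This is the $k$-th moment of the conjectured log-normal law of $L_d$, cut off at the level reached about once in $H$ trials.

**Theorem 2.** *Fix positive numbers $k,\theta,\eta$, and let $(\log X)^\theta\le H\le X$. For all but $\eta X$ values of $x\in[X,2X]$ we have*
$$
M_k(x,H)\gg_{k,\theta,\eta}HG_k(H).
$$
*If $k<2$, or if $k$ is arbitrary and $H\le(\log X)^{2-\theta}$, then $\gg$ may be replaced by $\asymp$.*

Both theorems are unconditional, and both lower bounds remain true if we keep only those $d$ with $L_d>0$.

When $H\ge(\log X)^{k^2/2}$ we have $G_k(H)\asymp(\log X)^{k(k+1)/2}$. When $H\asymp(\log X)^{\kappa^2/2}$ with $0<\kappa<k$, we have instead
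$$
G_k(H)\asymp(\log X)^{k(k+1)/2-(k-\kappa)^2/2}\,\mathcal L^{-k/(2\kappa)}. \tag{1.2}
$$
Thus the exponent $k^2/2$ cannot be lowered when $k\le2$. On GRH it cannot be lowered for any $k$. Indeed $M_k\le M_\kappa^{k/\kappa}$, and Harper [6] has shown on GRH that (1.1) is sharp. Markov's inequality then gives $M_k(x,H)\le HG_k(H)(\log X)^{o(1)}$ for almost all $x$ in the situation of (1.2).

We do not obtain the Keating–Snaith constant, nor do we remove the exceptional set. For $k\le1$ our constant depends on the proportion of exceptions allowed.

As in [14], we apply Hölder's inequality to a first moment weighted by a short Dirichlet polynomial. Our weight is built from truncated exponentials, as in [6], [7] and [13], but it isolates a single level set of a sum over primes. This keeps its variance as small as possible. Level sets were used to bound moments of $\zeta(s)$ from above by Arguin and Bailey [1], and from below by Arguin and Creighton [2]. To pass to short intervals we evaluate the twisted correlation of $L_d$ and $L_{d+h}$, using the bound of Duke, Friedlander and Iwaniec [4] for Kloosterman fractions. Lester and Radziwiłł [11] combined mollifiers with shifted convolutions in a similar spirit, to find sign changes among coefficients of forms of half-integral weight. A transition like (1.2) was established for $\zeta(s)$ by Arguin, Ouimet and Radziwiłł [3].

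## 2. Proof of Theorem 1

Put $\delta=10^{-5}$. Let $B$ be a constant, large in terms of $k$, and let $V\in[\mathcal L/B,B\mathcal L]$. We abbreviate $\rho=\rho(V)$ and $T=T(V)$. Implied constants may depend on $k$ and $B$, as may $C$, whose value changes from line to line.

Let $J$ be the least integer with $2^J\ge(\log X)^{1/4}$, and put $y_j=X^{4^{-j}}$. Let $I_j=(y_{j+1},y_j]$ for $j<J$, and $I_J=(2,y_J]$. Let $\nu\le J$ be an integer exceeding a large constant, and put $y=y_\nu$. Until we fix $\nu$, all estimates are uniform in it. Writing $\chi=\chi_{8d}$, set
$$
P_j=\sum_{p\in I_j}\frac{\chi(p)}{\sqrt p},\qquad P=\sum_{j=\nu}^JP_j,\qquad \sigma^2=\sum_{2<p\le y}\frac1p=\log\log y+O(1).
$$
Note that $\mathcal L/2-O(1)\le\sigma^2\le\mathcal L+O(1)$. For real $U$ define
$$
\mathcal N(w)=\prod_{j=\nu}^J\ \sum_{0\le a\le2^j}\frac{(wP_j)^a}{a!},\qquad R_U=\frac1{2\pi i}\int\mathcal N(w)e^{-wU-w^4}\,dw,
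$$
where the integral is over any vertical line. Then $R_U$ is a real Dirichlet polynomial, which imitates a bump function of $P-U$.

Let $\lambda_V=(1+(P-V)^2)^{-1}$, and fix an integer $r\ge k/(k-1)$. With $d$ running over $(x,x+H]$, consider
$$
S_0={\sum}^\flat\lambda_V|L_d|^k,\qquad S_1={\sum}^\flat R_V^2L_d,\qquad S_2={\sum}^\flat(R_V^2+R_V^{2r})\lambda_V^{-r}.
$$
Hölder's inequality and the bound $\sum_{V\in\mathbb Z}\lambda_V\le4$ give
$$
S_0\ge\frac{|S_1|^k}{S_2^{k-1}},\qquad M_k(x,H)\ge\frac14\sum_{V\in\mathbb Z}S_0 . \tag{2.1}
$$
We shall show that $S_1\gg H\rho T$ and $S_2\ll H\rho$ for most $x$, as soon as $H\rho$ is large.

By a *weight* we mean $W_U=R_U^a(P-U)^b$, with integers $a\ge1$, $b\ge0$ and $a+b\le8r$. Since $P-U$ is the residue of $\mathcal N(w)e^{-wU}w^{-2}$ at $0$, we may write
$$
W_U=\int\prod_{i\le a+b}\mathcal N(w_i)\,e^{-wU}\,d\Pi(\mathbf w),\qquad w=\sum_iw_i. \tag{2.2}
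$$
Here $d\Pi$ is the product of $e^{-w_i^4}dw_i/(2\pi i)$ for $i\le a$ and $w_i^{-2}dw_i/(2\pi i)$ for $i>a$. The last $b$ variables run over the unit circle, and $w_2,\dots,w_a$ over the imaginary axis. The variable $w_1$ runs over the line on which $\operatorname{Re}w=u$, where $u$ is any bounded real number of our choice. Put $\|\mathbf w\|=1+\sum|w_i|$. Integrating first over $w_1$, we find for every fixed $C$ that
$$
\int\exp\big(C\|\mathbf w\|^3-\tfrac12\sigma^2(\operatorname{Im}w)^2\big)\,|d\Pi|\ll\sigma^{-1}. \tag{2.3}
$$

The length of $\mathcal N(w)$ is at most $X^{2^{1-\nu}}$, so a weight has length at most $X^{\delta/2}$. The coefficient of $\chi(n)$ in $\prod\mathcal N(w_i)$ is at most $\|\mathbf w\|^{\Omega(n)}$ in size, and vanishes unless $\Omega(n)\ll(\log X)^{1/4}$. Taking $u=0$ in (2.2), we see that the coefficients of $W_U$ are $\ll X^\epsilon$, uniformly in $U$.

To average weights we need a lemma on Euler products. Regard the $\chi(p)$ as formal variables, and for $W=\sum c(n)\chi(n)$ write $\langle W,g\rangle=\sum c(n)g(n)$. We consider functions $g(n)=\prod_{2<p\le y}g_p(v_p(n))$ such that $g_p(0)=1$ and, for $a\ge1$,
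$$
g_p(a)=1+O(1/p)\quad(a\text{ even}),\qquad g_p(a)=b_pp^{-1/2}+O(p^{-3/2})\quad(a\text{ odd}),
$$
where $b_p\ll1$. We allow up to six exceptional primes, at which we ask only that $g_p(a)\ll p^{a/2}$ for all $a\ge0$. Put $\beta=\sum_{2<p\le y}b_p/p$.

**Lemma 2.1.** *Let $\mathcal B=e^{C\|\mathbf w\|^3}|\exp(\frac12\sigma^2w^2+\beta w)|$, with $C$ sufficiently large. Then $\langle e^{wP},g\rangle\ll\mathcal B$, and*
$$
\Big\langle\prod_i\mathcal N(w_i),g\Big\rangle=\langle e^{wP},g\rangle+O(2^{-\nu}\mathcal B).
$$

*Proof.* Write $v=\|\mathbf w\|$ and $q_p=(w^2/2+b_pw)/p$. We have $\langle e^{wP},g\rangle=\prod m_p$, where $m_p=\sum_aw^ag_p(a)/(a!\,p^{a/2})$. Now $|m_p|\le|e^{q_p}|e^{\Delta_p}$ with $\Delta_p\ge0$, where
$$
\Delta_p\ll v^4/p^2\quad(p>Cv^2),\qquad \Delta_p\ll v/\sqrt p+v^2/p\quad(p\le Cv^2),
$$
except that $\Delta_p\ll v^2$ at the exceptional primes. Thus $\sum\Delta_p\ll v^3$, which proves the first claim.

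Let $s_j=1+\sum_{p\in I_j}1/p$. For every $v'\ge1$ we have
$$
\prod_{p\in I_j}\sum_a\frac{v'^a|g_p(a)|}{a!\,p^{a/2}}\le\exp(Cv'^2s_j). \tag{2.4}
$$
Both sides of the second claim factor over the intervals $I_j$. In the $j$-th factor, truncation alters only monomials of degree exceeding $2^j$, and the alterations are bounded by the coefficients of $e^{vP_j}$. By Rankin's trick and (2.4) with $v'=ev$, that factor changes by at most
$$
\varepsilon_j\prod_{p\in I_j}|e^{q_p}|,\qquad\text{where }\ \varepsilon_j=\exp(-2^j+Cv^2s_j).
$$
It remains to check that
$$
\prod_{j=\nu}^J(1+\varepsilon_j)-1\le2^{-\nu}\prod_{j=\nu}^J(1+2^j\varepsilon_j)\ll2^{-\nu}e^{Cv^3}. \tag{2.5}
$$
For $j<J$ we have $s_j\ll1$. The $O(\log2v)$ factors with $2^j\ll v^2$ are each $e^{O(v^2)}$, and the others have bounded product. For $j=J$ use $Cv^2s_J\le v^3+O(\mathcal L^3)$ and $2^J\ge(\log X)^{1/4}$. ∎

Combining the lemma with (2.2) and (2.3), we obtain for bounded real $u$
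$$
\langle W_U,g\rangle\ll\int\mathcal B\,e^{-uU}|d\Pi|\ll\sigma^{-1}\exp\big(\tfrac12\sigma^2u^2-uU+u\operatorname{Re}\beta+(\operatorname{Im}\beta)^2\big). \tag{2.6}
$$
Our first use of this is to bound averages over the whole family.

**Lemma 2.2.** *Let $W_U$ be a non-negative weight, let $Q$ be $1$ or $P_{\nu-1}^{10}$, and put $\kappa=V/\mathcal L$. For $\ell\in\{0,2\}$ and all real $U$,*
$$
{\sum_{X/2\le d\le5X}}^{\!\!\!\!\flat}\ \ QW_UL_d^\ell\ll16^\nu X\rho T^\ell e^{(\kappa-\ell)(V-U)}+X^{4/5}.
$$

*Proof.* The polynomial $QW_U$ has length at most $X^\delta$. For each $g$ below, $\langle QW_U,g\rangle$ factors into the contributions of $Q$ and $W_U$, and the former is $O(1)$ by (2.4). Moreover $\beta=\ell\sigma^2+O(1)$. Thus (2.6) with $u=\kappa-\ell$ gives
$$
\langle QW_U,g\rangle\ll\rho\,e^{\ell V+(\kappa-\ell)(V-U)}(\log y)^{-\ell^2/2}. \tag{2.7}
$$

For $\ell=0$ we use Lemma 3.1 of [14]: for odd $n$,
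$$
{\sum_{d\le t}}^\flat\chi_{8d}(n)=\frac{4t}{\pi^2}g_\infty(n)+O(t^{1/2+\epsilon}n^{1/4+\epsilon}). \tag{2.8}
$$
Here $g_\infty(n)=\prod_{p\mid n}p/(p+1)$ if $n$ is a square, and $g_\infty(n)=0$ otherwise. The claim follows.

For $\ell=2$, let $\Phi$ be a fixed smooth function supported in $(1,2)$, with values in $[0,1]$. Let $n=n_1n_2^2\le X^\delta$ be odd, with $n_1$ square-free. Propositions 1.1 and 1.3 of [16], with $Y=X^{1/4}$, give for $t\asymp X$
$$
{\sum}^\flat\Phi(d/t)L_d^2\chi_{8d}(n)=t\,g^*(n)\Sigma(n)+O(X^{3/4+\delta}).
$$
Here $g^*$ is multiplicative, and $g^*(p^a)$ is $1+O(1/p)$ for even $a$ and $2p^{-1/2}+O(p^{-3/2})$ for odd $a$. The factor $\Sigma(n)$ is a linear combination, with bounded coefficients independent of $n$, of
$$
\log^3\frac t{n_1},\qquad \log^i\frac t{n_1}\sum_{p\mid n_1}\log^2p\quad(i\le1),\qquad \frac{\log^6(2m_1m_2)}{m_1m_2}\mathbf 1_{m_1\mid n}\mathbf 1_{m_2\mid n_1}\log^i\frac t{n_1}\quad(i\le2),
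$$
where $m_1$ and $m_2$ each have at most three distinct prime factors.

We produce the logarithms by applying Cauchy's formula to
$$
g^*(n)(t/n_1)^s\prod_{p\mid n_1}e^{s'\log^2p}
$$
on the circles $|s|=1/\log X$ and $|s'|=1/\log^2X$. This costs a factor $O(\log^3X)$. It leads to $b_p=2+O(\log p/\log X)$, so that $\beta=2\sigma^2+O(1)$.

In terms of the third kind, treat the primes dividing $m_1m_2$ as exceptional. Their local factors vanish at $a=0$, and so remain admissible after multiplication by $\sqrt p$. Hence (2.7) holds with an extra factor $\prod_{p\mid m_1m_2}p^{-1/2}$, which makes the sum over $m_1,m_2$ converge. Finally $\log^3X/\log^2y=16^\nu\log X$, and finitely many $t$ suffice to cover $[X/2,5X]$. ∎

We next identify the values about which $S_1$ and $S_2$ concentrate. Let $\mathbf d$ be a Haar-random element of $\widehat{\mathbb Z}$, and let $\mathbf 1^\flat$ be the indicator of being odd and square-free. For any $d\in\widehat{\mathbb Z}$ define $\chi_{8d}(n)$ by the Jacobi symbol for odd $n$, and as $0$ for even $n$. Put
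$$
A_t(d)=\int_{(1)}L(\tfrac12+s,\chi_{8d})\gamma_t(s)\,ds,\qquad \gamma_t(s)=\frac{\Gamma(\frac14+\frac s2)}{\Gamma(\frac14)}\frac{(8t/\pi)^{s/2}}{\pi is}. \tag{2.9}
$$
Thus $A_t(d)=2\sum_n\chi_{8d}(n)n^{-1/2}\omega(n/\sqrt t)$, where $\xi^j\omega^{(j)}(\xi)\ll_je^{-\xi}$. The approximate functional equation ([16], Lemma 2.2) states that $L_d=A_d(d)$ for odd square-free $d>0$.

We have $0\le\mathbb E\chi_{8\mathbf d}(n)\le\mathbf 1_{n=\square}$. Therefore $L(\frac12+s,\chi_{8\mathbf d})$ converges in mean square for $\operatorname{Re}s>0$, and for $d=\mathbf d$ we may take (2.9) on any line in that half-plane. A calculation at each prime gives, for odd $n$,
$$
\mathbb E\big[\mathbf 1^\flat(\mathbf d)\chi_{8\mathbf d}(n)L(\tfrac12+s,\chi_{8\mathbf d})\big]=Z(s)g_s(n),\qquad Z(s)=\frac4{\pi^2}\prod_{p>2}\frac{1-p^{-1-2s}/(p+1)}{1-p^{-1-2s}}.
$$
Here $g_s$ is multiplicative. For even $a\ge2$ we have $g_s(p^a)=(1+p^{-1}-p^{-2-2s})^{-1}$, and for odd $a$ there is an extra factor $p^{-1/2-s}$. The function $Z(s)/\zeta(1+2s)$ is holomorphic and bounded in $\operatorname{Re}s\ge-\frac14$, and positive at $0$.

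Given a weight $W_V$ and $\ell\in\{0,1\}$, put
$$
F_t(d)=\mathbf 1^\flat(d)W_V(d)A_t(d)^\ell,\qquad \mathcal M(t)=\mathbb EF_t(\mathbf d).
$$

**Lemma 2.3.** *Let $\nu$ be a sufficiently large constant, and let $t\asymp X$. Then $t^j\mathcal M^{(j)}(t)\ll_{j,\nu}\rho T^\ell$ for $j\ge0$. If $W_V=R_V^2$ and $\ell=1$, then $\mathcal M(t)\gg_\nu\rho T$.*

*Proof.* Take $u=V/\sigma^2-\ell$. For $\ell=0$ apply (2.6) to $g_\infty$.

Now let $\ell=1$, and put $\Xi=\sigma^{-1}e^{-\sigma^2u^2/2}\log y$, so that $\Xi\asymp_\nu\rho T$. We have
$$
\mathcal M(t)=\int_{(1/\log y)}Z(s)\langle W_V,g_s\rangle\gamma_t(s)\,ds.
$$
For $|\operatorname{Re}s|\le1/\log y$, Lemma 2.1 applies to $g_s$ with $b_p=p^{-s}$, and
$$
\beta=\log\zeta\Big(1+\frac1{\log y}+i\operatorname{Im}s\Big)+O(1)=\sigma^2-\log(1+|s|\log y)+O(\log(2+|s|)).
$$
So (2.6) gives
$$
\langle W_V,g_s\rangle\ll\int\mathcal Be^{-uV}|d\Pi|\ll\frac\Xi{\log y}(1+|s|\log y)^{-u}e^{C\log^2(2+|s|)}. \tag{2.10}
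$$
Now $Z(s)\ll(2+|s|)^2/|s|$, the gamma factor decays exponentially, and $u+1\gg1$. On either of the lines $\operatorname{Re}s=\pm1/\log y$ it follows that
$$
\iint|Z(s)\gamma_t(s)|(1+|s|)^j\,\mathcal Be^{-uV}\,|d\Pi|\,|ds|\ll_j\Xi\,t^{\operatorname{Re}s/2}. \tag{2.11}
$$
This holds for any fixed value of the constant in $\mathcal B$, and it proves the upper bounds.

For the lower bound, move to the line $\operatorname{Re}s=-1/\log y$. By (2.10) and Cauchy's estimate, the derivative of $\langle W_V,g_s\rangle$ at $0$ is $O(\Xi)$. The double pole at $0$ therefore gives
$$
\mathcal M(t)=c_0\langle R_V^2,g_0\rangle\log t+O(\Xi),
$$
with an absolute constant $c_0>0$.

Write $\langle e^{wP},g_0\rangle=\mathcal A(w)\exp(\sigma^2(w^2/2+w))$. The function $\mathcal A$ is entire and $\ll e^{C|w|^3}$. Also $\mathcal A(u)\gg1$, because its Euler factors at $u$ are positive and equal to $1+O(p^{-2})$. By (2.2) and Lemma 2.1,
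$$
\langle R_V^2,g_0\rangle=\frac{e^{-\sigma^2u^2/2}}{2\pi}\int_{\mathbb R}(\mathcal AK)(u+i\tau)e^{-\sigma^2\tau^2/2}\,d\tau+O\Big(\frac{2^{-\nu}\Xi}{\log y}\Big),
$$
where
$$
K(w)=\frac1{2\pi}\int_{\mathbb R}\exp\big(-(\tfrac w2+i\xi)^4-(\tfrac w2-i\xi)^4\big)\,d\xi .
$$
The last integrand is positive when $w=u$, so $K(u)\gg1$. As $\mathcal AK$ is bounded in vertical strips, the integral over $\tau$ is $\gg1/\sigma$. Hence, for large $\nu$, we have $\mathcal M(t)\ge(c_14^\nu-O(1))\Xi$, with $c_1>0$ and the implied constant independent of $\nu$. This proves the lemma. ∎

Fix such a $\nu$ for the rest of this section. We now show that the random model correctly describes pairs of nearby discriminants.

**Lemma 2.4.** *Let $\Psi$ be smooth and supported in $[X/2,4X]$, with $\Psi^{(j)}\ll_jX^{-j}$. Let $a_1,a_2,h_1,h_2\le X^\delta$ be natural numbers with $h_1\ne h_2$, and let $\ell\in\{0,1\}$. Put $E_i(t,d)=\mathbf 1^\flat(d)\chi_{8d}(a_i)A_t(d)^\ell$. Then*
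$$
\sum_x\Psi(x)\prod_{i=1}^2E_i(x,x+h_i)=\int\Psi(t)\,\mathbb E\prod_{i=1}^2E_i(t,\mathbf d+h_i)\,dt+O(X^{1-3\delta}).
$$
*The same holds with the factor $i=2$ omitted.*

*Proof.* Let $Y=X^{8\delta}$. On both sides replace $\mathbf 1^\flat(d)$, for odd $d$, by $\sum_{\alpha\le Y,\ \alpha^2\mid d}\mu(\alpha)$. This changes the summand only on a set of density $O(1/Y)$. The new function is $O(X^\epsilon)$ on our integers, and has bounded moments of every order on $\widehat{\mathbb Z}$.

The fourth power of $A_t$ has mean $O(X^\epsilon)$ on both sides. In the model this is immediate. For integers, move (2.9) to $\operatorname{Re}s=\epsilon$ and sum over the square part of $d$, using Heath-Brown's bound ([8], Theorem 2)
$$
{\sum_{d\le D}}^\flat|L(\tfrac12+s,\chi_{8d})|^4\ll(D(1+|s|))^{1+\epsilon}.
$$
By Hölder's inequality the replacement costs $O(X^{1+\epsilon}Y^{-1/2})$, which is acceptable.

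We are left with at most $Y^2$ sums in which the sieve conditions and the twists form a bounded function $\psi(x)$ of period $q\le2X^{34\delta}$. It suffices to treat each with error $O(q^9X^{95/96+\epsilon})$, since $325\delta<1/96$.

Put $d=x+h_1$ and $h=h_2-h_1$. Expand the factors $A_x$ as sums over odd $m,n\le X^{1/2+\epsilon}$, and apply Poisson summation in $d$. The zero frequency gives the main term. If fewer than two factors $A_x$ are present, the period is at most $qX^{1/2+\epsilon}$ and the other frequencies are negligible. Suppose then that both are present.

Write $m=m_0m_1$ and $n=n_0n_1$, where $m_1n_1$ is the product of the primes that divide $mn$ exactly once and do not divide $q$. Let $q_0$ be the least common multiple of $q$ and the primes dividing $m_0n_0$, so that $q_0\le q\sqrt{m_0n_0}$. The arithmetic part of the summand has period $q_0m_1n_1$.

Split into dyadic ranges $m_1\asymp M$ and $n_1\asymp N$. Only frequencies $0<|j|\le q_0MNX^{\epsilon-1}$ matter. If there are any, then
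$$
q_0MN\ge X^{1-\epsilon},\qquad m_0n_0\ll q^2X^\epsilon,\qquad q_0\ll q^2X^\epsilon,\qquad j\ll qX^\epsilon .
$$
Fix $m_0,n_0,j$, the class $b$ of $d$ modulo $q_0$, and the classes of $m_1,n_1$ modulo $4q_0$. There are $O(q^9X^\epsilon)$ choices. Up to a bounded constant, the Fourier coefficient is
$$
\frac{\mathfrak g(m_1)\mathfrak g(n_1)}{q_0m_1n_1}\Big(\frac{8jq_0n_1}{m_1}\Big)\Big(\frac{8jq_0m_1}{n_1}\Big)e\Big(\frac{jb\,\overline{m_1n_1}}{q_0}\Big)e\Big(-\frac{jh\,\overline{q_0m_1}}{n_1}\Big),
$$
where $\mathfrak g(m_1)$ is the quadratic Gauss sum, of modulus $\sqrt{m_1}$. The first exponential is now constant, and so is $(\frac{n_1}{m_1})(\frac{m_1}{n_1})$, by quadratic reciprocity.

In the Fourier integral over $t$, the only factor linking $m_1$ and $n_1$ is $e(-jt/(q_0m_1n_1))$. Partial summation removes it at a cost of $X^\epsilon$. There remains
$$
\frac{X^{1+\epsilon}}{q_0MN}\bigg|\sum_{\substack{m_1\asymp M,\ n_1\asymp N\\(q_0m_1,n_1)=1}}\xi_{m_1}\xi'_{n_1}\,e\Big(-\frac{jh\,\overline{q_0m_1}}{n_1}\Big)\bigg|, \tag{2.12}
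$$
with bounded coefficients. Duke, Friedlander and Iwaniec [4] proved that, for arbitrary coefficients and any integer $a\ne0$,
$$
\sum_{\substack{m\asymp M,\ n\asymp N\\(m,n)=1}}\xi_m\xi'_n\,e\Big(\frac{a\overline m}n\Big)\ll\|\xi\|_2\|\xi'\|_2(|a|+MN)^{3/8}(M+N)^{11/48+\epsilon}.
$$
We apply this with $q_0m_1$ as the first variable. Since $|jh|\le q_0MN$, the quantity (2.12) is
$$
\ll X^{1+\epsilon}(q_0MN)^{-1/8}X^{11/96}\ll X^{95/96+\epsilon},
$$
as required. ∎

In the model, correlations come essentially from the small primes, and they disappear on averaging over the shift.

**Lemma 2.5.** *If $H\le\exp(\mathcal L^2)$ and $t\asymp X$, then*
$$
\sum_{\substack{1\le h_1,h_2\le H\\h_1\ne h_2}}\Big(\mathbb E\big[F_t(\mathbf d+h_1)F_t(\mathbf d+h_2)\big]-\mathcal M(t)^2\Big)\ll H^{5/3}(\rho T^\ell)^2 .
$$

*Proof.* We treat $\ell=1$. For $\ell=0$ put $s=\infty$ and omit the integral over $s$.

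By (2.2) and (2.9), $F_t$ is the integral of
$$
f=\mathbf 1^\flat\,L(\tfrac12+s,\chi)\prod_i\mathcal N(w_i)
$$
against $e^{-wV}\gamma_t(s)\,d\Pi\,ds$, where $\operatorname{Re}s=1/\log y$ and $u=V/\sigma^2-\ell$. Let $f'$ correspond to a second point $(\mathbf w',s')$, and put $v=\|\mathbf w\|+\|\mathbf w'\|$. Covariances below are taken without complex conjugation. In view of (2.11), it suffices to show that
$$
\sum_{h_1\ne h_2}\operatorname{Cov}\big(f(\mathbf d+h_1),f'(\mathbf d+h_2)\big)\ll e^{Cv^3}\Big(H^{5/3}|Z(s)Z(s')|\mathcal B\mathcal B'+e^{-(\log X)^{1/5}}\Big). \tag{2.13}
$$

Let $z=y_J$, so that $z\ge\exp(\frac14\sqrt{\log X})>H$. In $f$, replace the truncated exponentials of $P_J$ by full exponentials. We obtain $f_>\prod_{p\le z}f_p$, where $f_>$ involves only the primes above $z$, the factor $f_2$ is the indicator of odd $d$, and for odd $p$
$$
f_p=\mathbf 1_{p^2\nmid d}\ e^{w\chi(p)/\sqrt p}\big(1-\chi(p)p^{-1/2-s}\big)^{-1}.
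$$
To bound mean squares we may drop the indicators and majorize the coefficients, since $0\le\mathbb E\chi(n)\le\mathbf 1_{n=\square}$. Thus $f_>$ and $\prod f_p$ have $L^2$-norm at most $e^{C\mathcal Lv^2}$. By Rankin's trick, the replacement changes $f$ by at most $e^{-2^J+C\mathcal Lv^2}$ in norm. Since $C\mathcal Lv^2\le v^3+C^3\mathcal L^3$, this is absorbed by the last term of (2.13).

Let $h=h_2-h_1$. At an odd prime $p$, our functions lie in the span of $1$, $\chi(p)$, $\mathbf 1_{p\mid d}$ and $\mathbf 1_{p^2\mid d}$. For $p\nmid h$ we have
$$
\mathbb E\Big(\frac{\mathbf d(\mathbf d+h)}p\Big)=-\frac1p .
$$
The functions $\chi(p)$, $\mathbf 1_{p\mid d}-1/p$ and $\mathbf 1_{p^2\mid d}-\mathbf 1_{p\mid d}/p$ form an orthogonal basis for the part of this span with mean zero. Checking on this basis, we see that the pairing $\mathbb E[\varphi(\mathbf d)\varphi'(\mathbf d+h)]$ has norm $O(p^{-1/2})$ there. Taking the tensor product over $p>z$ gives
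$$
\operatorname{Cov}\big(f_>(\mathbf d),f'_>(\mathbf d+h)\big)\ll z^{-1/2}e^{C\mathcal Lv^2}.
$$
The contribution of this is also absorbed by the last term of (2.13).

For $p\le z$ write $\mathbb E[f_p(\mathbf d)f'_p(\mathbf d+h)]=\mathbb Ef_p\,\mathbb Ef'_p+c_p(h)$. The function $c_p$ has period $p^2$ and mean zero. For odd $p$ we have $f_p=a_0+a_1\chi(p)+a_2\mathbf 1_{p\mid d}-\mathbf 1_{p^2\mid d}$, with $a_1,a_2\ll vp^{-1/2}e^{v/\sqrt p}$.

Let $\alpha_p=|\mathbb Ef_p|\asymp1$ if $p>Cv^2$, and let $\alpha_p=e^{Cv/\sqrt p}\ge|\mathbb Ef_p|$ otherwise. Define $\alpha'_p$ likewise. Then for all $p\le z$,
$$
c_p(h)\ll v^2\alpha_p\alpha'_p\,\frac{(h,p)}{p^2}.
$$
The factor-by-factor estimates in the proof of Lemma 2.1 show that
$$
|\mathbb Ef_>|\prod_{p\le z}\alpha_p\ll e^{Cv^3}|Z(s)|\mathcal B .
$$

Expand $\prod_{p\le z}(\mathbb Ef_p\,\mathbb Ef'_p+c_p(h))$ in terms of $c_n(h)=\prod_{p\mid n}c_p(h)$, with $n$ square-free. The term $n=1$ gives the product of the means. For $n>1$ the function $c_n$ has period $n^2$ and mean zero. So, for each $h_1$, the sum over $h_2$ reduces to part of the range $0<|h|\le\min(H,n^2)$. The sum of $(h,n)/n^2$ over that range is $\ll H^{2/3}\prod_{p\mid n}2p^{-4/3}$. The terms with $n>1$ therefore contribute
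$$
\ll H^{5/3}e^{Cv^3}|Z(s)Z(s')|\mathcal B\mathcal B'\prod_p\big(1+Cv^2p^{-4/3}\big).
$$
This proves (2.13). ∎

We return to $S_1$ and $S_2$. Suppose that $1/\rho\le H\le\exp(\mathcal L^2)$, and let $W_V$ be a weight with $a+b\le4r$. Since $\partial_tA_t(d)\ll X^{-3/4}$, we may replace $L_{x+h}$ by $A_x(x+h)$ with negligible error. Take a smooth majorant $\Phi$ of the indicator of $[1,3]$, supported in $[\frac12,4]$, and expand
$$
\sum_x\Phi(x/X)\Big(\sum_{h\le H}\big(F_x(x+h)-\mathcal M(x)\big)\Big)^2 .
$$
The terms $h_1=h_2$ contribute $O(XH\rho T^{2\ell})$, by Lemma 2.2 applied to $W_V^2$.

To the other terms we apply Lemma 2.4. In the cross terms we include $\mathcal M(t)/(\rho T^\ell)$ in $\Psi$, as Lemma 2.3 permits. After summing over the coefficients of the weights, the error is $O(H^2X^{1-\delta+\epsilon})$. By Lemma 2.5 the main terms total $O(XH^{5/3}\rho^2T^{2\ell})$. Hence
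$$
\sum_{X\le x\le3X}\bigg|{\sum_{x<d\le x+H}}^{\!\!\!\flat}\ W_VL_d^\ell-H\mathcal M(x)\bigg|^2\ll\frac{X(H\rho T^\ell)^2}{(H\rho)^{1/3}} .
$$
Chebyshev's inequality and Lemma 2.3 now show that
$$
S_1\gg H\rho T\quad\text{and}\quad S_2\ll H\rho \tag{2.14}
$$
for all but $O(X(H\rho)^{-1/3})$ values of $x\in[X,3X]$. For the non-exceptional $x$, (2.1) gives $S_0\gg H\rho T^k$.

Given $D\ge1$, let $\mathcal V$ be the set of integers in $[\mathcal L/B,\min(V_H-D,B\mathcal L)]$. For $V\in\mathcal V$ we have $H\rho(V)\ge e^{D/B}$. Give each such $V$ the mass $\rho(V)T(V)^k$. By Markov's inequality, for all but $O(Xe^{-D/(3B)})$ values of $x\in[X,3X]$, the $V$ satisfying (2.14) carry at least half the total mass. For these $x$, (2.1) yields
$$
M_k(x,H)\gg H\sum_{V\in\mathcal V}\rho(V)T(V)^k=H(\log X)^{k(k+1)/2}\sum_{V\in\mathcal V}\rho(V-k\mathcal L). \tag{2.15}
$$
If $H\ge(\log X)^{k^2/2}$, then $V_H\ge k\mathcal L-O(\log\mathcal L)$. With $D=\sqrt{\mathcal L}$ the last sum is therefore $\gg1$. This proves the theorem for $H\le H_0=\lfloor\exp(\mathcal L^2)\rfloor$.

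For larger $H$, take $\lfloor H/H_0\rfloor$ consecutive intervals of length $H_0$, starting at $x\in[X,2X]$. The number of $x$ for which more than half of these are exceptional is at most twice the size of the exceptional set for $H_0$. This completes the proof of Theorem 1.

Since $S_1$ is positive in (2.14), we could have applied Hölder's inequality to $\max(L_d,0)$ in place of $|L_d|$. The same is true in the next section.

## 3. Proof of Theorem 2

We begin with the lower bound. Take $B$ large in terms of $k$ and $\theta$. Subdividing as above, we may suppose that $H\le H_0$, because $G_k(H)\asymp G_k(H_0)$ for larger $H$.

In the range $V\ll\mathcal L$, the quantity $\rho(V)T(V)^k$ changes by a bounded factor when $V$ changes by $1$. The part of $G_k(H)$ coming from outside $[\mathcal L/B,B\mathcal L]$ is negligible. Hence, for fixed $D$,
$$
\sum_{V\in\mathcal V}\rho(V)T(V)^k\gg_DG_k(H).
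$$
For $k>1$ the lower bound now follows from (2.15), with $D$ large in terms of $\eta$.

For $0<k\le1$ take $r=3$, and introduce $S_3=\sum^\flat_{x<d\le x+H}R_V^2L_d^2$. Hölder's inequality with three factors gives
$$
|S_1|\le S_0^{1/3}S_3^{(3-k)/6}\Big({\sum}^\flat|R_V|^{\frac{2(3+k)}{1+k}}\lambda_V^{-\frac2{1+k}}\Big)^{(1+k)/6}\le S_0^{1/3}S_3^{(3-k)/6}S_2^{(1+k)/6}.
$$
By Lemma 2.2 and Markov's inequality, $S_3\le DH\rho T^2$ for all but $O(X/D)$ values of $x$. The proof of (2.14) did not use $k>1$. So for each $V\in\mathcal V$ we have $S_0\gg D^{-3/2}H\rho T^k$, with $O(X/D)$ exceptions. Summing over $V$ as in (2.15), with $D$ large in terms of $\eta$, completes the proof of the lower bound.

For the upper bound we need to know how often large values occur. Let $N(V)$ be the number of odd square-free $d\in[X,3X]$ with $|L_d|\ge T(V)$.

**Lemma 3.1.** *Fix $\theta_0>0$. For $\theta_0\mathcal L\le V\le(2-\theta_0)\mathcal L$ we have $N(V)\ll_{\theta_0}X\rho(V)$.*

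*Proof.* We now let $\nu$ vary between a large constant $\nu_0$ and $J$. Call $d$ *$\nu$-good* if $|P_j|\le2^{j/2}$ for all $\nu\le j\le J$. For such $d$ and $j$,
$$
\Big|e^{-wP_j}\sum_{a\le2^j}\frac{(wP_j)^a}{a!}-1\Big|\le\exp(-2^j+4|wP_j|)\le\exp(-2^{j-1}+8|w|^2).
$$
As in (2.5), it follows that $\mathcal N(w)=e^{wP}\big(1+O(2^{-\nu}e^{C|w|^3})\big)$. Therefore
$$
R_U=\frac1{2\pi}\int_{\mathbb R}\cos(\xi(P-U))\,e^{-\xi^4}\,d\xi+O(2^{-\nu}).
$$
In particular $R_U^2\gg1$ when $U$ is an integer nearest to $P$, and this integer satisfies $|U|\le\log X$.

By (2.8) applied to $P_J^{26}$, only $O(X(\log X)^{-3})$ of our $d$ fail to be $J$-good, and this is acceptable. For every other $d$, take the least $\nu\ge\nu_0$ for which it is $\nu$-good. Put $Q=1$ if $\nu=\nu_0$, and $Q=P_{\nu-1}^{10}$ otherwise. In both cases $Q(d)\gg32^\nu$. These $d$ therefore contribute to $N(V)$ at most a constant times
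$$
\sum_{\nu=\nu_0}^J32^{-\nu}\Big(\sum_{U\ge V}{\sum_d}^\flat QR_U^2+T^{-2}\sum_{U<V}{\sum_d}^\flat QR_U^2L_d^2\Big),
$$
where $U$ runs over the integers with $|U|\le\log X$. Apply Lemma 2.2. As $\theta_0\le\kappa\le2-\theta_0$, both sums over $U$ are bounded by convergent geometric series. The total is $\ll X\rho\sum_\nu2^{-\nu}\ll X\rho$. ∎

Choose $\theta_0$ small in terms of $k$ and $\theta$, and then $D$ large in terms of these and $\eta$. Put $V^*=\min(V_H+D,(2-\theta_0)\mathcal L)$. Our choice of $\theta_0$ ensures that $T(\theta_0\mathcal L)^k\ll G_k(H)$. Summing over level sets with Lemma 3.1, we obtain
$$
{\sum_{\substack{X\le d\le3X\\|L_d|<T(V^*)}}}^{\!\!\!\!\flat}\ \ |L_d|^k\ll XT(\theta_0\mathcal L)^k+X\sum_{\substack{V\in\mathbb Z\\\theta_0\mathcal L\le V\le V^*}}\rho(V)T(V)^k\ll_DXG_k(H). \tag{3.1}
$$
By Markov's inequality, these $d$ contribute $O(HG_k(H))$ to $M_k(x,H)$ for all but $\eta X/4$ values of $x$.

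Suppose first that $V^*=V_H+D$, as is always the case when $H\le(\log X)^{2-\theta}$. The number of $x$ whose interval contains some $d$ with $|L_d|\ge T(V^*)$ is at most
$$
HN(V^*)\ll X\frac{\rho(V_H+D)}{\rho(V_H)}\le Xe^{-\theta_0D}.
$$
This is below $\eta X/4$ when $D$ is large, and the upper bound follows.

In the remaining case $k<2$ and $V^*=(2-\theta_0)\mathcal L$. Then $V_H\ge k\mathcal L$, so that $G_k(H)\asymp(\log X)^{k(k+1)/2}$. By Jutila's second moment [9], the terms omitted from (3.1) contribute
$$
\ll T(V^*)^{k-2}X(\log X)^3=X(\log X)^{k(k+1)/2-(2-k)^2/2+\theta_0(2-k)}.
$$
This is $\ll XG_k(H)$ once $\theta_0<(2-k)/2$. Thus (3.1) holds with no restriction on $|L_d|$, and Markov's inequality again gives the upper bound.

Together with the lower bound, applied with $\eta/2$ in place of $\eta$, this proves Theorem 2.

## References

[1] L.-P. Arguin and E. Bailey, *Large deviation estimates of Selberg's central limit theorem and applications*, Int. Math. Res. Not. (2023).

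[2] L.-P. Arguin and N. Creighton, *Lower bounds for the large deviations and moments of the Riemann zeta function on the critical line*, arXiv:2603.01711.

[3] L.-P. Arguin, F. Ouimet and M. Radziwiłł, *Moments of the Riemann zeta function on short intervals of the critical line*, Ann. Probab. 49 (2021).

[4] W. Duke, J. Friedlander and H. Iwaniec, *Bilinear forms with Kloosterman fractions*, Invent. Math. 128 (1997).

[5] P. Gao, *Sharp lower bounds for moments of quadratic Dirichlet $L$-functions*, arXiv:2102.04027.

[6] A. J. Harper, *Sharp conditional bounds for moments of the Riemann zeta function*, arXiv:1305.4618.

[7] W. Heap and K. Soundararajan, *Lower bounds for moments of zeta and $L$-functions revisited*, Mathematika 68 (2022).

[8] D. R. Heath-Brown, *A mean value estimate for real character sums*, Acta Arith. 72 (1995).

[9] M. Jutila, *On the mean value of $L(\frac12,\chi)$ for real characters*, Analysis 1 (1981).

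[10] J. P. Keating and N. C. Snaith, *Random matrix theory and $L$-functions at $s=1/2$*, Comm. Math. Phys. 214 (2000).

[11] S. Lester and M. Radziwiłł, *Signs of Fourier coefficients of half-integral weight modular forms*, Math. Ann. 379 (2021).

[12] M. Radziwiłł and K. Soundararajan, *Continuous lower bounds for moments of zeta and $L$-functions*, Mathematika 59 (2013).

[13] M. Radziwiłł and K. Soundararajan, *Moments and distribution of central $L$-values of quadratic twists of elliptic curves*, Invent. Math. 202 (2015).

[14] Z. Rudnick and K. Soundararajan, *Lower bounds for moments of $L$-functions: symplectic and orthogonal examples*, Proc. Sympos. Pure Math. 75 (2006).

[15] Q. Shen and J. Stucky, *The fourth moment of quadratic Dirichlet $L$-functions II*, preprint (2024).

[16] K. Soundararajan, *Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$*, Ann. of Math. 152 (2000).
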